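\documentclass[preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Sharp upper bound on the magnetic field\\ of an absolutely stable strange quark star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper bound on the magnetic field of a strange quark star, previously found numerically for uniform matter without gravity, is derived analytically for static relativistic stars of arbitrary shape and field geometry. Quark matter is described in the MIT bag model with all Landau levels retained. If the mass per baryon does not exceed that of $^{56}$Fe, the root mean square redshifted field is below $1.96\cdot10^{18}$~G for every nonnegative density and field dependent bag pressure, and below $1.10\cdot10^{18}$~G for a constant one. For negligible gravity, the earlier bounds of $(1$--$3)\cdot10^{18}$~G are lowered by factors of $1.7$--$3$ at the same model parameters. Exact toroidal equilibria show that both constants are optimal, apart from a $2\%$ allowance for Landau quantization. They also show that absolute stability alone sets no limit on the peak field.
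\end{abstract}

\maketitle

\section{Introduction and Basic Equations}

If strange quark matter has a lower energy per baryon than $^{56}$Fe~\cite{SQM}, there can exist compact stars that consist of it up to the surface and are held together by the strong interaction~\cite{stars}. Magnetars have surface fields of up to $10^{15}$~G~\cite{DT}, and the interior fields of compact stars may be much stronger. Since these fields cannot be observed directly, their possible range has to be found from theory.

For a gravitationally bound star, the Newtonian virial theorem gives an estimate of order $10^{18}$~G~\cite{virial}. For a self-bound star, a dimensional energy argument gives $1.5\cdot10^{20}$~G~\cite{Ferrer}. The value $8.6\cdot10^{17}$~G found in Ref.~\cite{Felipe} has a different origin: at that field an assumed anomalous magnetic moment cancels the $u$ quark mass. Numerical solutions of the Einstein--Maxwell equations are available for neutron stars~\cite{Cardall} and quark stars~\cite{Chatterjee,Kayanikhoo}, but they describe axisymmetric fields with prescribed current functions.

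The work closest to the present one is that of Isayev~\cite{I14,I15}, who related the maximum field to the absolute stability of magnetized strange quark matter (MSQM). He considered uniform matter without gravity, set the longitudinal and transverse pressures to zero, and required the matter energy per baryon to be at most $\epsilon_0=930$~MeV. The numerical result was $H_{u\,max}\approx3.1\cdot10^{18}$~G for a density independent bag pressure, and $(1$--$3)\cdot10^{18}$~G for the Gaussian density dependence of Ref.~\cite{Burgio}. Nonuniform fields in general relativity and perturbative quark interactions were left as open problems in Ref.~\cite{I15}.

In this study, I apply the stability condition to an isolated star as a whole,
\begin{equation}\label{stab}
\epsilon\equiv M/A\leqslant\epsilon_0,
\end{equation}
where $M$ is the gravitational mass and $A$ the baryon number. The star carries its own field, so $M$ includes the field energy. That this energy can unbind quark matter was noted in Ref.~\cite{Chak}. I aim at the best bound that follows from Eq.~\eqref{stab}. It will be obtained from two inequalities, one controlling the Landau quantization and the other replacing the virial theorem in strong gravity.

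I use Gaussian units with $\hbar=c=1$, denote the magnetic induction by $H$, and put $E_H=H^2/8\pi$. As in Ref.~\cite{I15}, anomalous magnetic moments and vacuum polarization are omitted. The field is uniform on the microscopic scale. For occupation numbers $0\leqslant f_i\leqslant1$ ($i=u,d,s,e$), the density of a one-particle quantity $X$ is
\begin{equation}\label{sum}
[X]_H=\sum_i\frac{g_ib_i}{4\pi^2}\sum_{n\geqslant0}(2-\delta_{n0})\int dk_z\,f_iX,\qquad
[X]_0=\sum_i\frac{g_i}{4\pi^2}\int dk_z\,dk_\perp^2\,f_iX,
\end{equation}
with and without the field, respectively. Here $b_i=|e_i|H$, $g_i=3$ for quarks and $g_e=1$. The particle energy is $\mathcal E=\sqrt{k^2+m_i^2}$, where $k^2=k_z^2+k_\perp^2$ and, in the field, $k_\perp^2=2nb_i$.

For a bag pressure $B(\varrho_B,H)\geqslant0$, where $\varrho_B$ is the baryon density, the total energy density and pressures of Ref.~\cite{I15} can be written in the kinetic form~\cite{SDM}
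\begin{align}
E&=[\mathcal E]_H+E_H+B,\\
p^{\,l}&=[k_z^2/\mathcal E]_H-E_H-B+\varrho_B\frac{\partial B}{\partial\varrho_B},\\
p^{\,t}&=[k_\perp^2/2\mathcal E]_H+E_H-B+\varrho_B\frac{\partial B}{\partial\varrho_B}+H\frac{\partial B}{\partial H}.
\end{align}
The trace of the stress tensor, $S=p^{\,l}+2p^{\,t}$, does not depend on the field direction. For $0\leqslant\lambda\leqslant1$ one has
\begin{equation}\label{comb}
E+\lambda S=[\omega_\lambda]_H+(1+\lambda)E_H+B_\lambda,
\end{equation}
where
\begin{equation*}
\omega_\lambda=(1+\lambda)\mathcal E-\frac{\lambda m_i^2}{\mathcal E},\qquad
B_\lambda=(1-3\lambda)B+3\lambda\varrho_B\frac{\partial B}{\partial\varrho_B}+2\lambda H\frac{\partial B}{\partial H}.
\end{equation*}
The function $\omega_\lambda$ increases with $m_i$, and both of its terms are concave in $k^2$. With $\xi=k/\mathcal E$,
\begin{equation}\label{slope}
1+\lambda-\frac{d\omega_\lambda}{dk}=(1-\xi)\bigl(1+\lambda-\lambda\xi(1+\xi)\bigr)\geqslant0.
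\end{equation}
Since $\omega_\lambda-(1+\lambda)k$ vanishes at $k\to\infty$, it follows that $\omega_\lambda\geqslant(1+\lambda)k$.

The first inequality compares a state in the field with a zero-field state. At fixed $k_z$, spread the occupation of each level $n\geqslant1$ uniformly over $(2n-1)b_i<k_\perp^2<(2n+1)b_i$, and that of the level $n=0$ over $0<k_\perp^2<b_i$. By Eq.~\eqref{sum}, this preserves the Pauli principle and the density of every species.

For $n\geqslant1$ the mean of $k^2$ is unchanged, so by concavity the mean of $\omega_\lambda$ does not increase. For $n=0$, Eq.~\eqref{slope} limits the increase per particle to $(1+\lambda)d$, where
\begin{equation*}
d=\frac1{b_i}\int_0^{b_i}\Bigl(\sqrt{k_z^2+t}-|k_z|\Bigr)dt
\leqslant\min\Bigl\{\frac23\sqrt{b_i},\ \frac{b_i}{4|k_z|}\Bigr\}.
\end{equation*}
If $|k_z|>16\sqrt{b_i}$, then $d\leqslant|k_z|/1024$ and hence $(1+\lambda)d\leqslant\omega_\lambda/1024$. Over the remaining interval, $f_i\leqslant1$ gives $\int f_i\,d\,dk_z\leqslant\frac12b_i(1+\ln\frac{128}{3})$. Summing over the species with $\sum_ig_ib_i^2=24\pi\alpha E_H$, where $\alpha$ is the fine structure constant, one gets
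\begin{equation}\label{landau}
[\omega_\lambda]_0\leqslant(1+\eta)[\omega_\lambda]_H+(1+\lambda)\kappa E_H,
\end{equation}
\begin{equation*}
\eta=\frac1{1024},\qquad \kappa=\frac{3\alpha}{\pi}\Bigl(1+\ln\frac{128}{3}\Bigr)<0.0332.
\end{equation*}
No weak-field expansion is involved, and Eq.~\eqref{landau} holds at any $H$.

For $\mu>0$, the quantity $\mu\varrho_B-[\omega_\lambda]_0/(1+\eta)$ is largest when exactly the quark states that contribute positively are filled. With $(x)_+=\max(x,0)$, its maximum is
\begin{equation}\label{W}
W_\lambda(\mu)=\frac3{\pi^2}\sum_{u,d,s}\int_0^\infty dk\,k^2\Bigl(\frac\mu3-\frac{\omega_\lambda}{1+\eta}\Bigr)_+
\leqslant\Bigl(\frac{1+\eta}{1+\lambda}\Bigr)^3P(\mu).
\end{equation}
Here $P(\mu)=\mu^4/108\pi^2$ is the kinetic pressure of three massless flavors at baryon chemical potential $\mu$, and the inequality follows from $\omega_\lambda\geqslant(1+\lambda)k$. By Eqs.~\eqref{comb}, \eqref{landau} and \eqref{W}, every state of MSQM satisfies
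\begin{equation}\label{local}
\mu\varrho_B-(E+\lambda S)\leqslant W_\lambda(\mu)-B_\lambda-(1+\lambda)(1-\kappa)E_H .
\end{equation}

For the second inequality, consider a static star with the metric $ds^2=-N^2dt^2+g_{ij}dx^idx^j$. Space is complete and asymptotically flat, there is no horizon, and $N\to1$ at infinity. No spatial symmetry is assumed. The functions $E$ and $S$ are bounded and piecewise smooth, which allows for a sharp surface and for current sheets. Outside the star, $E=S=E_H$, and the field decays at least as fast as a dipole. I also assume that
\begin{equation}\label{ec}
E+2S\geqslant0 .
\end{equation}
In terms of the matter energy density $E_m$ and the direction-averaged matter pressure $\bar p_m$, one has $E+2S=E_m+6\bar p_m+3E_H$. Thus Eq.~\eqref{ec} holds for any nonnegative pressure, and even for a tension of up to $E_m/6$.

The Einstein equations give
\begin{equation}\label{einstein}
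R=16\pi GE,\qquad \nabla^2N=4\pi GN(E+S),
\end{equation}
where $R$ is the scalar curvature of $g_{ij}$. Integration of the second equation over the proper volume yields the Tolman formula~\cite{Tolman}
\begin{equation}\label{tolman}
M=\int N(E+S)\,dV,
\end{equation}
and this mass equals the Arnowitt--Deser--Misner mass of $g_{ij}$~\cite{Beig}.

The positive mass theorem states that the latter mass is nonnegative for a complete asymptotically flat three-metric with integrable $R\geqslant0$~\cite{PMT}. It is enough that the second derivatives of the metric be locally in $L^q$ with $q>3$~\cite{Bartnik}, as they are here. I apply it after a conformal transformation, a standard device~\cite{PMT} that has also been used to constrain static fluid stars~\cite{conformal}.

Since $E\geqslant0$, the equation $\nabla^2w=2\pi GEw$ has a solution with $0<w\leqslant1$ and
\begin{equation*}
w=1-\frac{G}{2r}\int Ew\,dV+o(1/r),\qquad r\to\infty.
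\end{equation*}
The metric $w^4g_{ij}$ has scalar curvature $w^{-5}(Rw-8\nabla^2w)=0$ and mass $M-\int Ew\,dV$. Therefore $M\geqslant\int Ew\,dV$. Next, by Eqs.~\eqref{ec} and \eqref{einstein},
\begin{equation*}
(\nabla^2-2\pi GE)(N-w)=2\pi GN(E+2S)\geqslant0 .
\end{equation*}
As $N-w$ vanishes at infinity, the maximum principle gives $N\leqslant w\leqslant1$. Hence $M\geqslant\int NE\,dV$. A convex combination with Eq.~\eqref{tolman} leads to
\begin{equation}\label{mass}
M\geqslant\int N(E+\lambda S)\,dV,\qquad0\leqslant\lambda\leqslant1 .
\end{equation}
Without gravity, $N=1$ and the virial theorem reads $\int S\,dV=0$. In that case, and also for $\lambda=1$, Eq.~\eqref{mass} is an equality and the condition~\eqref{ec} is not needed.

\section{Analytical results and discussion}

Now I combine the two inequalities. Define the average over the star, the root mean square field and the mean interior redshift $z$ by
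\begin{equation*}
\langle X\rangle=\frac{\int_{\rm star}XN\,dV}{\int_{\rm star}N\,dV},\qquad
H_{rms}^2=\langle H^2\rangle,\qquad(1+z)^4=\langle N^{-4}\rangle .
\end{equation*}
Put $\mu=\epsilon/N$ in Eq.~\eqref{local}, multiply by $N$ and integrate over the star. The first term gives $\epsilon A=M$. Since $E+\lambda S\geqslant0$ outside the star, Eq.~\eqref{mass} shows that the integrated left-hand side is nonnegative. Thus, for every $0\leqslant\lambda\leqslant1$,
\begin{equation}\label{master}
(1+\lambda)(1-\kappa)\frac{H_{rms}^2}{8\pi}+\langle B_\lambda\rangle
\leqslant\langle W_\lambda(\epsilon/N)\rangle
\leqslant\Bigl(\frac{1+\eta}{1+\lambda}\Bigr)^3P(\epsilon)(1+z)^4 .
\end{equation}

The scales in this inequality are
\begin{equation*}
P_0=P(\epsilon_0)\approx91.3~\text{MeV/fm}^3,\qquad H_0=\sqrt{8\pi P_0}\approx1.918\cdot10^{18}~\text{G}.
\end{equation*}
The Landau quantization enters through $\gamma=[(1+\eta)^3/(1-\kappa)]^{1/2}<1.019$. Let $\bar H=H_{rms}/(1+z)^2$. This is exactly the root mean square of the redshifted field $N^2H$ over the optical volume $N^{-3}dV$.

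At $\lambda=0$ the bag term in Eq.~\eqref{master} is nonnegative. At $\lambda=1/3$ it vanishes if $B$ is constant. This gives the main result: for any quark masses, an absolutely stable star satisfies
\begin{align}
\bar H&\leqslant\gamma H_0\Bigl(\frac{\epsilon}{\epsilon_0}\Bigr)^2<1.96\cdot10^{18}~\text{G}
&&\text{for any }B(\varrho_B,H)\geqslant0,\label{b1}\\
\bar H&\leqslant\frac9{16}\gamma H_0\Bigl(\frac{\epsilon}{\epsilon_0}\Bigr)^2<1.10\cdot10^{18}~\text{G}
&&\text{for any constant }B.\label{b2}
\end{align}

For very compact stars with constant $B$, a larger $\lambda$ is better. At $\lambda=1$ one finds for the locally measured field
\begin{equation}\label{b3}
H_{rms}\leqslant\gamma H_0\sqrt{\frac B{P_0}+\frac{(1+z)^4}{16}}\,.
\end{equation}
Absolute stability of unmagnetized matter requires $B\leqslant P_0$. Then $H_{rms}<2.25\cdot10^{18}$~G for $z\leqslant1/2$, and $H_{rms}<2.77\cdot10^{18}$~G for $z\leqslant1$. Even with such strong gravitational confinement, the mean field stays below the value $3.1\cdot10^{18}$~G of Refs.~\cite{I14,I15}.

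For a direct comparison with Ref.~\cite{I15}, I now neglect gravity and take $m_u=m_d=5$~MeV, $m_s=150$~MeV and
\begin{equation}\label{gauss}
B=B_\infty(H)+\Delta B_0\,e^{-\beta(\varrho_B/\varrho_0)^2},
\end{equation}
where $\varrho_0$ is the nuclear saturation density and $B_\infty(H)\geqslant0$ is arbitrary. Let $F(t)$ be the maximum of
\begin{equation*}
\epsilon_0\varrho_B-t\,[\mathcal E]_0-\Delta B_0\,e^{-\beta(\varrho_B/\varrho_0)^2}
\end{equation*}
over neutral zero-field states. Then $F(1)$ is the upper edge $B_\infty^u(0)>0$ of the zero-field stability window. The function $F$ is convex, and $F(3/4)\leqslant(4/3)^3P_0$. Hence
\begin{equation*}
F(1-\eta)\leqslant(1-4\eta)F(1)+4\eta F(3/4)<B_\infty^u(0)+0.85~\text{MeV/fm}^3 .
\end{equation*}
The construction behind Eq.~\eqref{landau} preserves neutrality. Using it at $\lambda=0$ together with $\langle\epsilon_0\varrho_B-E\rangle\geqslant0$, one obtains
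\begin{equation}\label{window}
\langle B_\infty\rangle+(1-\kappa)\frac{H_{rms}^2}{8\pi}<B_\infty^u(0)+0.85~\text{MeV/fm}^3 .
\end{equation}
So the zero-field window alone bounds the field. The first three rows of Table~\ref{tab} follow from Eq.~\eqref{window}.

\begin{table}
\caption{Upper bounds on the field, in units of $10^{18}$~G, for negligible gravity and $m_s=150$~MeV. The values of $B_\infty^u(0)$ and $H_{u\,max}$ are taken from Ref.~\cite{I15}. Bag parameters are in MeV/fm$^3$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Bag pressure & $B_\infty^u(0)$ & $H_{u\,max}$ & Bound on $H_{rms}$\\ \hline
$\Delta B_0=0$, any $B_\infty(H)$ & 74.9 & 3.1 & 1.78\\
$\Delta B_0=75$, $\beta=0.17$ & 49.1 & 3 & 1.45\\
$\Delta B_0=75$, $\beta=0.01$ & 3.2 & 1.1 & 0.42\\
Constant $B$ & 74.9 & 3.1 & 1.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

The integrals in Eq.~\eqref{W} are elementary. For these quark masses they give $W_{1/3}(\epsilon_0)<32.2$~MeV/fm$^3$ and $W_{1/10}(\epsilon_0)<56.9$~MeV/fm$^3$. The first value, inserted in Eq.~\eqref{master}, yields the last row of the table. If two-flavor matter is also required to lie above $^{56}$Fe, then $B\geqslant56.5$~MeV/fm$^3$~\cite{I15}, and the second value yields $H_{rms}<8.2\cdot10^{17}$~G.

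Part of this gain comes from counting the field energy in Eq.~\eqref{stab}. For constant $B$, a gain remains under the weaker criterion of Ref.~\cite{I15}, which here reads $M-\int E_H\,dV\leqslant\epsilon_0A$. Repeating the derivation at $\lambda=1/3$ with $\mu=\epsilon_0$ lowers the coefficient of $E_H$ by one, so that
\begin{equation*}
(1-4\kappa)\frac{H_{rms}^2}{8\pi}\leqslant3W_{1/3}(\epsilon_0),\qquad H_{rms}<2.12\cdot10^{18}~\text{G}.
\end{equation*}

Next I show that the constants $H_0$ and $\frac9{16}H_0$ cannot be lowered, by constructing equilibria without gravity. I use the steady Euler flow of Gavrilov and his method of modulating it~\cite{Gavrilov}. Magnetostatic equilibria of this type go back to Palumbo~\cite{Palumbo}. After a rescaling, the result of Secs.~3 and 4 of Ref.~\cite{Gavrilov} is as follows. There is a solid torus of volume $V$, a smooth function $\psi$ rising from $0$ on its central circle to $1$ on its surface, and a vector field $\mathbf v$, smooth away from that circle, such that
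\begin{equation*}
\nabla\cdot\mathbf v=0,\qquad(\mathbf v\cdot\nabla)\mathbf v=-\nabla\psi,\qquad
\mathbf v\cdot\nabla\psi=0,\qquad \mathbf v^2=3\psi .
\end{equation*}
The region $\psi<\delta$ has volume $\delta V$.

Fill the torus with quark matter, direct $\mathbf H$ along $\mathbf v$, and let $H$ and the densities depend only on $\psi$. Then $\nabla\cdot\mathbf H=0$. The field is tangent to the surface and can be set to zero outside. The stress tensor $p^{\,t}\delta_{ij}-(p^{\,t}-p^{\,l})v_iv_j/3\psi$ is divergence free everywhere, including the interfaces, if $p^{\,t}$ is continuous and
\begin{equation}\label{balance}
\frac{dp^{\,t}}{d\psi}=-\frac{p^{\,t}-p^{\,l}}{3\psi},\qquad p^{\,t}(1)=0 .
\end{equation}

First take massless quarks and neglect the Landau quantization. Then $p^{\,t,l}=p\pm E_H$, where $p$ is the matter pressure, and Eq.~\eqref{master} holds with $\eta=\kappa=0$. For $\tau>0$ and $0<\delta<1$, Eq.~\eqref{balance} is solved by a force-free shell around an unmagnetized core:
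\begin{equation}\label{torus}
\begin{aligned}
p&=-\tau,&\quad E_H&=\tau\psi^{-2/3}&\quad&(\delta<\psi<1),\\
p&=\tau(\delta^{-2/3}-1),& E_H&=0&&(\psi<\delta).
\end{aligned}
\end{equation}
For this solution $\langle E_H\rangle=3\tau(1-\delta^{1/3})$.

Let $B=x^3P_0$ be constant, with $1/2\leqslant x<1$, and choose $\tau=(1-x)B$. Since $E-S=4B$ and $\int S\,dV=0$, the usual bag relation $M=4BV$~\cite{bag} holds. The kinetic pressure in the shell is $B-\tau=P(x\epsilon_0)$, so the density there is $P'(x\epsilon_0)=4B/\epsilon_0$. The core is denser, and therefore $M/A\leqslant\epsilon_0$. As $\delta\to0$,
\begin{equation}\label{exact}
\frac{H_{rms}^2}{8\pi}\to3B\Bigl[1-\Bigl(\frac B{P_0}\Bigr)^{1/3}\Bigr].
\end{equation}
This coincides with the bound~\eqref{master} at $\lambda=1/x-1$. Thus, in this approximation, Eq.~\eqref{exact} is the exact edge of the absolute stability window for $P_0/8\leqslant B<P_0$. Its maximum, at $x=3/4$, is $H_{rms}=\frac9{16}H_0$.

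The constant in Eq.~\eqref{b1} is approached already within the Gaussian family~\eqref{gauss} with $B_\infty=0$. Take the shell density $\varrho_*=4P_0/\epsilon_0$, at which the kinetic pressure is $P_0$ and the kinetic energy density is $3P_0$. For a small $B_*>0$, put $3\tau=P_0-2B_*$. Fix $y=\beta(\varrho_*/\varrho_0)^2$ and $\Delta B_0$ by
\begin{equation*}
P_0-B_*(1+2y)=-\tau,\qquad\Delta B_0=B_*e^{y}.
\end{equation*}
Then $B(\varrho_*)=B_*$ and $p=-\tau$ in the shell, as required. The core energy is of order $\delta^{1/3}$. As $\delta\to0$, one has $M/V\to3P_0+B_*+3\tau=\epsilon_0\varrho_*-B_*$, so the body is absolutely stable for small $\delta$. Letting next $B_*\to0$ gives $H_{rms}\to H_0$.

The peak field in Eq.~\eqref{torus} grows as $\delta^{-1/3}$. Unbounded peak fields also occur with the Landau levels retained, for any quark masses and any constant $B>0$ at which unmagnetized matter has a zero-pressure energy per baryon $\epsilon_s<\epsilon_0$. To see this, define
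\begin{equation*}
\Pi(\mu,h)=\max\Bigl(\mu\varrho_B+\frac{hH}{4\pi}-E\Bigr),
\end{equation*}
where the maximum is over $H\geqslant0$ and over neutral states. This function is convex. By Eq.~\eqref{local}, it does not exceed $W_0(\mu)-B+h^2/[8\pi(1-\kappa)]$.

The maximizing state is in chemical equilibrium and obeys $p^{\,l}=\mu\varrho_B-E$ and $p^{\,t}-p^{\,l}=H\,\partial E/\partial H=hH/4\pi$. Thus $p^{\,t}=\Pi$, and $\partial\Pi/\partial h=H/4\pi$ for almost every $h$. It follows that Eq.~\eqref{balance} is solved in the shell by
\begin{equation*}
\mu=\text{const},\qquad h=h_1\psi^{-1/3},\qquad\Pi(\mu,h_1)=0 .
\end{equation*}
For small $h_1$ the last equation has a root $\mu\leqslant\epsilon_s$, because $\Pi<0$ at $\mu=0$ and $\Pi>0$ for $\mu>\epsilon_s$. Fill the core with unmagnetized matter at the matching pressure. Its contribution is again of order $\delta^{1/3}$, and the virial theorem gives
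\begin{equation*}
M-\mu A\to2V\int_0^1\Pi(\mu,h_1\psi^{-1/3})\,d\psi\qquad(\delta\to0).
\end{equation*}
By dominated convergence, the integral tends to zero with $h_1$. Since $M\geqslant BV$, one has $M/A<\epsilon_0$ for a sufficiently small fixed $h_1$ and all small $\delta$. On the other hand, $\Pi$ grows faster than linearly in $h$, because any $H$ is allowed in the maximum. So the field $4\pi\,\partial\Pi/\partial h$ next to the core diverges as $\delta\to0$. Equilibrium and absolute stability therefore limit the mean field but not its local value.

The bounds for constant $B$ extend to rotating stars. Consider a stationary, perfectly conducting star with a time independent maximal slicing, as used in numerical models~\cite{Chatterjee,Kayanikhoo}. Let $N$ be the lapse and $K_{ij}$ the extrinsic curvature. Let $E'$, $S'$ and the fluid Lorentz factor $\Gamma$ refer to observers normal to the slices, with $E'+2S'\geqslant0$. Equations~\eqref{einstein} hold after adding $K_{ij}K^{ij}/16\pi G$ to $E'$ and three times as much to $S'$. These additions are nonnegative, so Eq.~\eqref{mass} holds for $E'$ and $S'$.

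The difference $E'-S'=E-S$ is invariant, and its kinetic part is nonnegative. Under the boost, the kinetic energy density grows at least by the factor $\Gamma^2$, while the Maxwell energy density does not decrease. Hence
\begin{equation*}
E'+\lambda S'\geqslant\Gamma^2[\omega_\lambda]_H+(1+\lambda)E_H+B_\lambda .
\end{equation*}
The baryon density on the slice is $\Gamma\varrho_B$, and $\Gamma^2P(\mu/\Gamma)\leqslant P(\mu)$. Therefore Eqs.~\eqref{b2} and \eqref{b3} remain valid with $\kappa$ replaced by $\kappa\max\Gamma^2$ in the definition of $\gamma$, provided that this product is below one.

Quark interactions can be included for a static star if the magnetization is neglected. For any isotropic equation of state with chemical potential $\mu_B$, one has $E+S/3=\mu_B\varrho_B+4E_H/3$. Equation~\eqref{mass} then gives
\begin{equation*}
\langle E_H\rangle\leqslant\tfrac34\bigl\langle\varrho_B\,(\epsilon_0/N-\mu_B)\bigr\rangle .
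\end{equation*}
Take $p=a_4P(\mu_B)+\Delta^2\mu_B^2/3\pi^2-B$, where $a_4\leqslant1$ represents the perturbative corrections and $\Delta$ is the pairing gap~\cite{Alford}. Maximizing separately the contributions of the two terms in $\varrho_B=dp/d\mu_B$, and using $N\leqslant1$, one obtains
\begin{equation}
\frac{\bar H^2}{8\pi}\leqslant\frac{81}{256}\,a_4P_0+\frac{\Delta^2\epsilon_0^2}{8\pi^2}.
\end{equation}
Without pairing, the perturbative corrections lower the bound by the factor $\sqrt{a_4}$. For $\Delta\leqslant100$~MeV, one has $\bar H<1.32\cdot10^{18}$~G.

In conclusion, I have bounded the magnetic field of an absolutely stable strange quark star in general relativity, with no assumption on the shape of the star or the geometry of the field. The root mean square redshifted field is below $1.96\cdot10^{18}$~G for any nonnegative bag pressure and below $1.10\cdot10^{18}$~G for a constant one. Landau quantization accounts for less than $2\%$ of these values. When it is neglected, both bounds are approached by exact equilibria.

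Optimality has been shown only for negligible gravity, and the bounds may admit improvement at a given nonzero redshift. The extremal equilibria contain matter under tension, and I make no claim about their dynamical stability. It would be of interest to find how far stability against cavitation and magnetohydrodynamic perturbations lowers the bound on the mean field, and whether it restores a bound on the peak field.

\end{document}
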